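\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Cb}{C_b^\infty}
\newcommand{\HP}{H\!P}
\newcommand{\HudR}{H^{u,\mathrm{dR}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\idx}{index}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
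\newtheorem{cor}[thm]{Corollary}
\newtheorem*{roe}{Roe's Index Theorem}
\newtheorem*{thmA}{Theorem~\ref{thm:local}}
\newtheorem*{corB}{Corollary~\ref{cor:amenable}}
\newtheorem*{thmC}{Theorem~\ref{thm:character}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The index theorem for uniform pseudodifferential operators via Bott periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Engel's local index theorem for elliptic uniform pseudodifferential operators on manifolds of bounded geometry, and of the resulting extension of Roe's index theorem for amenable manifolds.

Twisting a uniform Fredholm module by a moving Bott element gives a family of Fredholm operators over a compact space. One explicit homotopy shows that the index bundle of this family determines the Chern--Connes character of the module. For a pseudodifferential operator the bundle is computed by Bott periodicity. The proof uses no heat kernels, no Poincar\'e duality theorem and no reduction to Dirac operators.
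\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a manifold $M$ of bounded geometry has a F{\o}lner sequence $(M_i)_i$, and let $\tau$ be the limit along a free ultrafilter. Averaging over the sets $M_i$ defines a trace $\theta$ on the uniform Roe algebra. Roe computed its value on the index class $\mu_u[D]$ of a Dirac operator.

\begin{roe}[{\cite[Theorem 8.2]{roe}}]
For a graded generalized Dirac operator $D$ of bounded geometry,
\[\theta(\mu_u[D])=\tau\Big(\frac1{\vol M_i}\int_{M_i}\ind(D)\Big).\]
\end{roe}

Engel \cite{engel,engel2} extended this formula to pseudodifferential operators. He deduced it from a local theorem which needs no amenability, and which identifies the Chern--Connes character of an operator in the continuous periodic cyclic cohomology of the Sobolev algebra $W^{\infty,1}(M)$. The purpose of this article is to give a simpler proof of both results.

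A closed uniform current $C$ defines the cyclic cocycle $C(f_0\,df_1\wedge\dots\wedge df_k)$, and this gives a map
\[\beta\colon \HudR_*(M)\to \HP^*(W^{\infty,1}(M)).\]
Engel states his theorem using the inverse $\alpha_*$ of $\beta$. We prove it directly in cyclic cohomology, so the bijectivity of $\beta$ is not needed.

\begin{thmA}
Let $M$ be a manifold of bounded geometry without boundary, and let $P$ be a multigraded, symmetric, elliptic uniform pseudodifferential operator of positive order on $M$. Then $[P]\in K^u_*(M)$ has a uniformly finitely summable representative, and every such representative has the character
\[\ch[P]=\beta\big(\ind(P)\cap[M]\big).\]
In particular, for oriented $M$ the topological index class $\ind(P)$ is Poincar\'e dual to $(\alpha_*\circ\ch)[P]$.
\end{thmA}

All homology groups here are unreduced, so the identity cannot be checked by pairing with compactly supported classes. As in Engel's work, the global formula is a consequence.

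\begin{corB}
If $M$ is amenable, then for every class $\eta\in K_u^*(M)$ of the same parity as $P$,
\[\theta\big(\mu_u(\eta\cap[P])\big)=\tau\Big(\frac1{\vol M_i}\int_{M_i}\ch(\eta)\wedge\ind(P)\Big).\]
\end{corB}

The only previous proof known to us is Engel's, which reduces the problem to Dirac operators. It uses propagation estimates for $e^{itP}$, an external product and weak homotopy invariance for uniform $K$-homology, and Poincar\'e duality and a Thom isomorphism proved by a uniform Mayer--Vietoris induction. It ends by carrying over the heat kernel computation of Connes and Moscovici \cite{cm}. We use none of these steps, and we do not reprove the duality theorems.

Our argument runs as follows. Immerse $M$ in $\IR^N$, and let $x\colon\Sigma\to M$ be the fibrewise one-point compactification of the normal bundle. For $u\in\Sigma$, restrict the Bott element centred at the image of $u$ to the sheet of $M$ through $x(u)$. Twisting a uniform Fredholm module $T$ by these elements gives a family of Fredholm operators. Its index $\Ind[T]$ is a virtual vector bundle over a compactification of $\Sigma$.

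\begin{thmC}
Every uniformly finitely summable module $T$ satisfies
\[\ch(T)=\beta\, x_*\big(\ch(\Ind[T])\cap[\Sigma]\big).\]
\end{thmC}

(In the odd case $\Sigma$ is multiplied by a circle.) The character is unchanged if we tensor the module with the Bott element and integrate over $\IR^N$. A homotopy then moves the argument of a function $f$ from the point of $M$ at which it acts to the foot point of the Bott element. After that $f$ commutes with the operator, and only the index bundle remains. If $T$ is pseudodifferential, the twisted operators live on small balls, and their index is given by the Euclidean case of the index theorem for families. This case is a form of Bott periodicity, and it is the only index theorem we use.

Let us record where the ideas come from. The embedding method is that of Atiyah and Singer \cite{as1}, and the homotopy is a version of Atiyah's rotation trick \cite{atiyah}. A Bott element moving along the diagonal implements Poincar\'e duality in the work of Connes--Skandalis \cite{cs} and Kasparov \cite{kasparov}. Proposition~\ref{prop:idempotent} is an elementary instance of the compatibility of bivariant characters with indices, due to Nistor \cite{nistor} and Cuntz \cite{cuntz}. Colouring a cover to obtain finite rank is also used in \cite{engel}. What we add is a way of combining these ideas in which uniformity comes from compactness and from explicit homotopies. For Dirac operators there is related work of Whyte \cite{whyte} in degree zero, and of Carey--Gayral--Rennie--Sukochev \cite{cgrs} on the residue cocycle over $W^{\infty,1}(M)$.

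\section{Uniform pseudodifferential operators on manifolds of bounded geometry}

In this section we fix notation, construct the immersion, and replace an elliptic operator by one of order zero and small propagation.

\subsection{Bounded geometry}

Throughout, $M$ is a Riemannian $m$-manifold without boundary and of bounded geometry: its injectivity radius is positive, and all covariant derivatives of its curvature are bounded. The same curvature condition is imposed on vector bundles. A map or section is $\Cb$ if its derivatives of each order are bounded in normal coordinates and synchronous frames.

For each small $\varepsilon>0$ there are a uniformly discrete set $\Gamma\subset M$ and real functions $\psi_a$, $a\in\Gamma$, which are supported in $B_\varepsilon(a)$, are bounded in $\Cb$, and satisfy $\sum\psi_a^2=1$ \cite[Appendix 1]{shubin}. Each ball meets a bounded number of others. So a greedy colouring divides $\Gamma$ into finitely many classes $\Gamma_1,\dots,\Gamma_c$ in each of which the balls are disjoint. Multiplying local frames by $\psi_a$ and summing over each class exhibits every vector bundle as the image of a $\Cb$ projection.

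For a Banach algebra $B$ let $\cA(M;B)$ be the Fr\'echet algebra of smooth maps $f\colon M\to B$ with $\sum_a\|f\|_{C^j(B_1(a))}<\infty$ for all $j$. By the local Sobolev inequality, $\cA=\cA(M;\IC)$ is $W^{\infty,1}(M)$. A \emph{uniform current} is a continuous functional on the forms with coefficients in $\cA$, and $\HudR_*(M)$ is the homology of these currents. We write $H_b^*(M)$ for the cohomology of the $\Cb$ forms, and put $(\gamma\cap C)(\omega)=C(\omega\wedge\gamma)$. The Poincar\'e duality map is $\gamma\mapsto\gamma\cap[M]$. If $M$ is not oriented, $\gamma$ has coefficients in the orientation bundle.

Given an immersion $\iota\colon M\to\IR^N$ with normal bundle $\nu$, we write the points of $\nu$ as $u=(x,v)$ and set $z(u)=\iota(x)+v$.

\begin{lem}\label{lem:tube}
There are an even number $N>m$, a $\Cb$ immersion $\iota\colon M\to\IR^N$ and numbers $r,\delta>0$, with $r$ below the injectivity radius, such that the following holds. Put $w=z(u)-\iota(y)$ and
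\[\cT=\{(u,y)\in\nu\times M : d(x,y)<r,\ |w|<\delta\}.\]
Then $(y,w)\colon\cT\to M\times B_\delta$ is a diffeomorphism with $\Cb$ inverse, and $d(x,y)<r/4$ on $\cT$.
\end{lem}

\begin{proof}
Let $\iota$ have the components $\sum_{a\in\Gamma_j}\psi_a\cdot(1,\exp_a^{-1})$, $1\le j\le c$, padded by zeros. At each point some $|\psi_a|$ is at least $c^{-1/2}$, and there the chart $\exp_a^{-1}$ is a quotient of components of $\iota$. So $d\iota$ is uniformly bounded below.

Hence $dz$ has uniformly bounded inverse along the zero section. By the inverse function theorem there is an $r_0$, independent of $y$, such that $z$ maps $\{d(x,y)<r_0,\ |v|<r_0\}$ diffeomorphically, with uniform bounds, onto a set containing a ball of fixed radius about $\iota(y)$. On $\cT$ we have $|v|\le\delta+r\operatorname{Lip}(\iota)$. It now suffices to choose first $r$ and then $\delta$ small.
\end{proof}

We fix these data. The maps
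\begin{equation}\label{eq:xs}
x_s\colon M\times B_\delta\to M,\qquad x_s(y,w)=x(y,sw),\qquad 0\le s\le 1,
\end{equation}
form a $\Cb$ homotopy from $y$ to $x$ which moves points by less than $r$.

Let $\Sigma$ be the sphere bundle of $\nu\oplus\IR$. It contains $\nu$, has bounded geometry and is stably parallelizable. We orient it so that $z$ preserves orientation near the zero section.

\subsection{Uniformly summable modules}

A set of compact operators is \emph{uniformly approximable} if for each $\varepsilon>0$ its members are within $\varepsilon$ of operators of uniformly bounded rank. A \emph{uniform Fredholm module} consists of a representation of $C_0(M)$ on a Hilbert space $H$ and an operator $T$ for which $[T,f]$, $(T^2-1)f$ and $(T-T^*)f$ are uniformly approximable whenever $f$ ranges over functions with fixed bounds on norm, Lipschitz constant and diameter of support. In the even case $H$ has a grading $\epsilon$ and $T$ is odd. In the odd case there is no grading, and we put $\epsilon=1$. The groups $K^u_*(M)$ are generated by unitary equivalence classes of modules, subject to direct sums and operator homotopy \cite{spakula,engel}.

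Multigraded modules, operators and symbols are converted into even or odd ones by formal periodicity \cite[Section 8.2]{hr}. Both sides of the index theorem are defined through this conversion, so these two cases suffice.

Let $\cL^p$ be the Schatten ideal. Let $\fD$ be the algebra of operators $T$ such that $f\mapsto[T,f]$ is continuous from $\cA$ to $\cL^p$ for some $p<\infty$. Let $\fC\subset\fD$ be the ideal of operators $K$ for which this holds for $f\mapsto Kf$ and $f\mapsto fK$. We call a module \emph{summable} if $T\in\fD$ and $T^2-1,\,T-T^*\in\fC$. The decomposition $f=\sum\psi_a^2f$ shows that this includes Engel's uniformly finitely summable modules, which are involutions with $\|[T,f]\|_p$ bounded on the above sets of Lipschitz functions.\footnote{Conversely, every $T\in\fD$ satisfies Engel's bound for some larger exponent $q$. Write a Lipschitz function as $\sum f_j$ with $\|f_j\|_\infty=O(2^{-j})$ and $\|f_j\|_{C^k}=O(2^{jk})$, and use $\|K\|_q\le\|K\|^{1-p/q}\|K\|_p^{p/q}$.}

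\begin{lem}\label{lem:truncate}
If $T\in\fD$, then $T'=\sum\psi_aT\psi_a$ satisfies $T'-T\in\fC$, with the same exponent $p$. The propagation of $T'$ is as small as we please.
\end{lem}

\begin{proof}
We have
\[(T'-T)f=\sum_a\psi_a[T,\psi_af]-[T,f],\qquad f(T'-T)=[T,f]-\sum_a[T,\psi_af]\psi_a,\]
and $\sum_a\|\psi_af\|_{C^j}$ is a continuous seminorm on $\cA$.
\end{proof}

To obtain an involution without losing control of propagation, put $G=T(3-T^2)/2$ and
\begin{equation}\label{eq:F}
F=\begin{pmatrix}G&(1-T^2)(1-T^2/4)\\ 1-T^2&-G\end{pmatrix}\quad\text{on }\tilde H=H\oplus H^{\mathrm{op}}.
\end{equation}
Then $F^2=1$, because $1-G^2=(1-T^2)^2(1-T^2/4)$. If $T$ is summable, then $F$ is congruent to $T\oplus-T$ modulo $\fC$. Functions act on $\tilde H$ diagonally, unless we explicitly write $f\oplus0$.

\subsection{Functions of symmetric, elliptic operators}

Let $S^k$ be the space of symbols on $T^*M$, with values in the endomorphisms of a bundle $E$, that satisfy $\|\partial_x^\alpha\partial_\xi^\gamma\sigma\|\le C_{\alpha\gamma}\langle\xi\rangle^{k-|\gamma|}$ uniformly in normal charts. Put $\Op(\sigma)=\sum\psi_a\sigma(x,D)\psi_a$, the $a$-th term being formed in the chart at $a$. Then $\Op(1)=1$, and the propagation can be made arbitrarily small.

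We use only the basic calculus \cite{kordyukov,shubin}. For $\sigma\in S^k$ and $\sigma'\in S^{k'}$ the operators
\[\Op(\sigma),\qquad\Op(\sigma)^*-\Op(\sigma^*),\qquad\Op(\sigma)\Op(\sigma')-\Op(\sigma\sigma')\]
are uniform pseudodifferential operators of orders $k$, $k-1$ and $k+k'-1$. Their norms between the corresponding Sobolev spaces are bounded in terms of finitely many symbol seminorms.

Let $P$ be a symmetric elliptic uniform pseudodifferential operator of order $k\ge1$. All we need from Engel's definition is that $P-\Op(\sigma)$ is bounded from $H^s$ to $H^{s-k+1}$ for all $s$, where $\sigma=\sigma^*\in S^k$ and $\|\sigma^{-1}\|\le C\langle\xi\rangle^{-k}$ for large $|\xi|$. The class $[P]$ is that of $\chi(P)$, for any odd continuous function $\chi$ with limits $\pm1$ at $\pm\infty$.

\begin{prop}\label{prop:orderzero}
Let $\chi=\frac2\pi\arctan$. The symbol $\chi(\sigma)$ lies in $S^0$, and it equals $\sign(\sigma)$ modulo $S^{-1}$ for large $|\xi|$. The operator $T=\Op(\chi(\sigma))$ is a summable module, and $\chi(P)-T\in\fC$.
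\end{prop}

\begin{proof}
We use Seeley's method of resolvents. For real $|\lambda|\ge1$ the symbol $\rho_\lambda=(\sigma+i\lambda)^{-1}$ satisfies
\[\|\partial_x^\alpha\partial_\xi^\gamma\rho_\lambda\|\le C(\langle\xi\rangle^k+|\lambda|)^{-1}\langle\xi\rangle^{-|\gamma|}\le C|\lambda|^{-1/2k}\langle\xi\rangle^{1/2-k-|\gamma|}.\]
So $(P+i\lambda)\Op(\rho_\lambda)=1+R_\lambda$, where $R_\lambda=P\Op(\rho_\lambda)-\Op(\sigma\rho_\lambda)$ has norm $O(|\lambda|^{-1/2k})$ from $H^{-1/2}$ to $L^2$. Taking $|\lambda|$ large shows that $P$ is self-adjoint on $H^k$. Moreover,
\[\Op(\rho_\lambda)-(P+i\lambda)^{-1}=(P+i\lambda)^{-1}R_\lambda\]
has norm $O(|\lambda|^{-1-1/2k})$ from $H^{-1/2}$ to $L^2$. Now
\[\chi(t)=\frac1\pi\int_1^\infty\big((t+i\lambda)^{-1}+(t-i\lambda)^{-1}\big)\,d\lambda ,\]
and this integral converges in $S^k$ for $t=\sigma$ and strongly on $H^k$ for $t=P$. For large $|\xi|$ we have $\chi(\sigma)=\sign(|\xi|^{-k}\sigma)-\chi(\sigma^{-1})$, so Cauchy's formula gives the assertions about the symbol. Integrating the estimate shows that $K=\chi(P)-T$ is bounded from $H^{-1/2}$ to $L^2$. So is $K^*=K+T-T^*$.

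For $f$ supported in a unit ball and $p>2m$, multiplication by $f$ from $L^2$ to $H^{-1/2}$ has $\cL^p$-norm at most $C\|f\|_\infty$, as one sees from Fourier series in charts. Hence $K$, $T^2-1$ and $T-T^*$ lie in $\fC$. For such $f$ the commutator $[T,f]$ has order $-1$, is supported in a ball of fixed radius, and is bounded in terms of a $C^j$-norm of $f$. So $T\in\fD$.
\end{proof}

Changing $\chi$ adds $g(P)$ with $g\in C_0(\IR)$. This is a norm limit of operators in $\fC$, since $g(P)$ maps $H^{-k}$ to $L^2$ when $g$ has compact support. So linear operator homotopies give $[P]=[T]$ for every choice of $\chi$.

\section{Uniform \texorpdfstring{$K$}{K}-theory and index bundles}

We now attach an index bundle to every uniform Fredholm module and compute it for an elliptic operator.

\subsection{Uniform \texorpdfstring{$K$}{K}-theory}

Let $X$ have bounded geometry. The bounded uniformly continuous functions form a $C^*$-algebra $C_u(X)=C(\bar X)$, and by definition $K_u^*(X)=K^*(\bar X)$. Thus uniform $K$-theory is the ordinary $K$-theory of a compact Hausdorff space. We use the standard fact that a dense Fr\'echet subalgebra of a $C^*$-algebra has the same $K$-theory if its unitization is closed under inversion \cite{connes,schweitzer}.

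Let $\cJ$ be the $C^*$-algebra of bounded uniformly continuous maps from $X$ to the compact operators on $H$ whose range is uniformly approximable. Let $e_{11}$ be a projection of rank one.

\begin{lem}\label{lem:morita}
The algebra $\cJ$ is the algebra of compact operators on the Hilbert $C_u(X)$-module $C_u(X;H)$. The maps $\Cb(X)\to\Cb(X;\cL^p)\to\cJ$, the first of which is $f\mapsto fe_{11}$, induce isomorphisms on $K_0$. The same holds for $\Cb(X)\subset C_u(X)$.
\end{lem}

\begin{proof}
Given $K\in\cJ$, choose a fine net $\Gamma\subset X$ and approximate each $K(a)$ by $\sum_{j\le d}s_{aj}t_{aj}^*$, with $d$ fixed and the vectors uniformly bounded. Then $K$ is uniformly close to
\[\sum_a\psi_a^2\sum_j s_{aj}t_{aj}^*=\sum_{i\le c}\sum_{j\le d}\Big(\sum_{a\in\Gamma_i}\psi_as_{aj}\Big)\Big(\sum_{a\in\Gamma_i}\psi_at_{aj}\Big)^*.\]
So the finite sums of operators $st^*$ with $s,t\in\Cb(X;H)$ are dense in $\cJ$. This proves the first claim. It also shows that $\Cb(X;\cL^p)$ is dense in $\cJ$, that $\Cb(X)$ is dense in the corner $e_{11}\cJ e_{11}=C_u(X)$, and that this corner is full. A full corner has the same $K$-theory as the whole algebra \cite{exel}. Both smooth algebras are closed under inversion, by the formula for the derivative of an inverse.
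\end{proof}

So an operator on $C_u(X;H)$ which is invertible modulo $\cJ$ has an index in $K^0_u(X)$; see \cite{exel}. Chern--Weil theory applied to $\Cb$ projections defines $\ch\colon K_u^*(X)\to H_b^*(X)$.

A Euclidean vector bundle $V$ over $X$ is the image of a $\Cb$ projection, so it extends to a bundle $\bar V$ over $\bar X$. The $\Cb$ functions on $V$ supported in some disc bundle are dense in $C_0(\bar V)$ and closed under holomorphic functional calculus. Hence classes in $K^*(\bar V)$ have Chern characters in the cohomology of $\Cb$ forms with such supports. These characters are natural and multiplicative. The Thom class $\lambda$ of $V\otimes\IC$, for $V$ of rank $m$, satisfies
\begin{equation}\label{eq:thom}
\pi_!\ch(\lambda)=(-1)^m\Td(V\otimes\IC)^{-1}\quad\text{in }H_b^*(X).
\end{equation}
Indeed, this holds over a Grassmannian \cite{as3}, and forms and primitives on a closed manifold pull back to $\Cb$ forms under a $\Cb$ map.

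\subsection{The index bundle of a uniform Fredholm module}

Let $T$ be a uniform Fredholm module and $F$ the involution \eqref{eq:F}. As in \cite[Section 3]{aps}, we treat an odd module as a loop of even ones. In the even case let $Z$ be a point and $\hat F=F$. In the odd case let $Z=\IR/2\pi\mathbb Z$ and
\[\hat F_t=\begin{pmatrix}0&U_t^{-1}\\U_t&0\end{pmatrix},\qquad U_t=e^{it(1+F)/2}=1+\tfrac12(e^{it}-1)(1+F).\]
Suppose that $e$ is a bounded uniformly continuous family over $X$ of idempotent matrices of operators on $\tilde H$, preserving the grading, such that the entries of $[F,e]$ lie in $\cJ$. Then $e\hat Fe$ is an odd Fredholm operator on the image of $e$, and we put
\[\Ind(e)=\idx(e\hat Fe)\in K_u^0(X\times Z).\]

Choose a Bott projection $b\colon\IR^N\to M_l(\IC)$. It is smooth, equals a constant $b_\infty$ outside a compact subset of $B_{\delta/4}$, and has $\int\ch(b)=1$. Write $\mathbf b=[b]-[b_\infty]$, and let $\tilde b=b\oplus b_\infty$ act on the two summands of $\tilde H^l$. For $u\in\Sigma$ let $e(u)$ be multiplication by the function
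\begin{equation}\label{eq:e}
y\mapsto\begin{cases}\tilde b(z(u)-\iota(y))&\text{if }(u,y)\in\cT,\\ b_\infty&\text{otherwise.}\end{cases}
\end{equation}
This function is $\Cb$ in $(u,y)$, and it equals $b_\infty$ outside $B_{r/4}(x)$. So $[F,e]$ has entries in $\cJ$.

\begin{defn}
The \emph{index bundle} of $T$ is $\Ind[T]=\Ind(e)\in K_u^0(\Sigma\times Z)$. We let $C[T]\in\HudR_*(M)$ be the class of the current
\[\omega\mapsto\int_{\Sigma\times Z}x^*\omega\wedge\ch(\Ind[T]).\]
\end{defn}

The index is additive and invariant under unitary equivalence and operator homotopy. So $\Ind$ and $C$ are homomorphisms on $K^u_*(M)$.

\begin{prop}\label{prop:cap}
For $\eta\in K_u^*(M)$ we have $C(\eta\cap[T])=\ch(\eta)\cap C[T]$.\footnote{Products with odd classes carry the usual signs, namely those which make this formula true on closed manifolds.}
\end{prop}

\begin{proof}
We recall the definition of the cap product \cite[Section 4.3]{engel}. One writes $[T]$ as a class in $K_{*+1}(\mathfrak Q)$, where $\mathfrak Q$ is the algebra of uniformly pseudolocal operators modulo the uniformly locally compact ones, and applies the multiplication $C_u(M)\otimes\mathfrak Q\to\mathfrak Q$.

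Regard the elements of $I=C_u(M)\otimes C_0(B_\delta)$ as functions on $\cT$, and hence as families over $\Sigma$ of multiplication operators. Multiplication defines a homomorphism $I\otimes\mathfrak Q\to C_u(\Sigma;\mathfrak B(H))/\cJ$. If $\partial$ is the boundary map of this quotient, then $\Ind[T]=\partial(\mathbf b\times[T])$; this is the usual description of an index pairing \cite[Chapter 7]{hr}. Therefore
\[\Ind(\eta\cap[T])=\partial\big((y^*\eta\cdot\mathbf b)\times[T]\big)=\partial\big((x^*\eta\cdot\mathbf b)\times[T]\big)=x^*\eta\cdot\Ind[T].\]
The first equality is associativity, the second is the homotopy \eqref{eq:xs}, and the third holds because $C_u(\Sigma)$ is central. Now apply $\ch$.
\end{proof}

\subsection{The index bundle of an elliptic operator}

The symbol of $P$ defines a class $\sigma_P\in K^0(\overline{T^*M}\times Z)$. In the even case it is given by $\sigma\colon E^+\to E^-$. In the odd case it is given by the automorphism $e^{it(1+\sign\sigma)/2}$ of $E$, which represents the boundary of the positive spectral bundle of $\sigma$. Orient $T^*M$ by $(y_1,\xi_1,\dots,y_m,\xi_m)$ and write $\Td(M)=\Td(TM\otimes\IC)$. The \emph{topological index class} is defined by fibre integration:
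\begin{equation}\label{eq:ind}
\int_M\omega\wedge\ind(P)=(-1)^m\int_{T^*M\times Z}\omega\wedge\Td(M)\wedge\ch(\sigma_P).
\end{equation}
This is Engel's class $(-1)^{m(m+1)/2}\pi_!\ch(\sigma_P)\wedge\Td(M)$, with the sign of the suspension made explicit.

We need the following special case of \cite[Theorem 3.1]{as4}.

\begin{thm}[Atiyah--Singer]\label{thm:as}
Let $V$ be a Euclidean vector bundle over a compact Hausdorff space $Y$. Let $A$ be a continuous family of elliptic pseudodifferential operators of order zero on the fibres of $V$, equal to a bundle isomorphism outside a disc bundle. Then its symbol class in $K^0(V\oplus V^*)=K^0(V\otimes\IC)$ is $\sigma_A=\idx(A)\cdot\lambda$.
\end{thm}

By the Thom isomorphism over $Y$, this says only that the Bott symbol on $\IR^m$ has $O(m)$-equivariant index one \cite{atiyah,as1}.

Here \emph{continuous} may be taken to mean that the complete symbols are bounded in $S^0$ and vary continuously in the $C^\infty$ topology. For such families the remainders of order $-1$ are compact and norm continuous, so the index is defined and homotopy invariant. Substituting $\xi(1+s^2|\xi|^2)^{-1/2}$ for $\xi$, with $s\ge0$ small, deforms such a family to a continuous family of classical elliptic operators with the same symbol class; compare \cite[Section 19.2]{hormander}.

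\begin{prop}\label{prop:symbol}
We have $C[P]=\ind(P)\cap[M]$.
\end{prop}

\begin{proof}
Represent $[P]$ by the operator $T$ of Proposition~\ref{prop:orderzero}, chosen so that $F$ has propagation less than $r/8$.

We first cut the family down to balls. On the graded space $e\tilde H^l\oplus(b_\infty\tilde H^l)^{\mathrm{op}}$ (doubled in the odd case) put $A_0=e\hat Fe\oplus(-\hat F)$. Its index is $\Ind[P]$, since the second summand is invertible. Let $J$ be the flip of the two summands, which is defined where $e=b_\infty$. Let $\vartheta\in[0,\pi/2]$ be a smooth function of $d(x,y)$ which is $0$ up to $r/2$ and $\pi/2$ from $3r/4$ on. Put
\[A_s=\cos(s\vartheta)A_0+\sin(s\vartheta)J,\qquad 0\le s\le1.\]
The operators $J$ and $A_0$ anticommute near the support of $\vartheta$. Hence $A_s^2-1$ is a sum of terms each containing a commutator of $\hat F$ with $e$, $\cos(s\vartheta)$ or $\sin(s\vartheta)$. So it has order $-1$ and is supported in $B_r(x)$, uniformly in $u$. Thus $\idx(A_1)=\Ind[P]$, and $A_1=J$ outside $B_r(x)$.

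Let $V$ be the pull-back of $TM$ to $X=\Sigma\times Z$. Transport $A_1$ to the fibres of $V$ using $\exp_x$, radial parallel transport and half-densities, and extend it by $J$. The complete symbols are bounded in $S^0$. For bounded $\xi$ they are $\Cb$ in all variables, including $u$. By Arzel\`a--Ascoli they extend to a continuous elliptic family $A$ over $\bar X$. The sections over $\bar X$ of the $L^2$-spaces of the $r$-balls form a Hilbert submodule of the module on which $A_1$ acts, and $A_1^2-1$ is a compact operator of this submodule. Hence $\idx(A)=\Ind[P]$. Theorem~\ref{thm:as} and \eqref{eq:thom} give
\[\ch(\Ind[P])=(-1)^m\,x^*\Td(M)\wedge\pi_!\ch(\sigma_A)\quad\text{in }H_b^*(X).\]

By Lemma~\ref{lem:tube}, $T^*M\times Z\times B_\delta$ is an open subset of $V\oplus V^*$. The orientations agree, since $(z,y,\xi)\mapsto(z-\iota(y),y,\xi)$ has determinant one. The symbol of $A_1$ splits according to $\tilde H=H\oplus H^{\mathrm{op}}$. The first summand is the usual formula for the product $\sigma_P\times\mathbf b$, extended by zero. The second is the same formula with $b_\infty$ in place of $b$, and it represents zero. So $C[P]$ is represented by
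\[\omega\mapsto(-1)^m\int_{T^*M\times Z\times B_\delta}x^*\big(\omega\wedge\Td(M)\big)\wedge\ch(\sigma_P)\wedge\ch(\mathbf b).\]
By Cartan's homotopy formula for \eqref{eq:xs}, replacing $x$ by $y$ changes this by the boundary of a uniform current. After the replacement we integrate over $B_\delta$ and obtain \eqref{eq:ind}.
\end{proof}

\section{Index theorems for uniform operators}

It remains to recover the cyclic character of a module from its index bundle.

\subsection{Cyclic cocycles of summable modules}

All cyclic cochains are continuous. A \emph{cycle} over an algebra $B$ is a differential graded algebra with a homomorphism from $B$ to its degree zero part and a closed graded trace $\int$ of some degree $n$. Its \emph{character} is the cyclic cocycle $\int a_0\,da_1\cdots da_n$. We use three formal facts from \cite[Part II]{connes}; for the last see also \cite{goodwillie,cuntz}.

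\begin{enumerate}
\item[(H1)] The character of the graded tensor product of two cycles depends only on their characters $\varphi,\varphi'$, and is the cup product $\varphi\#\varphi'$. The periodicity operator is given by $S^k\varphi=\varphi\#\zeta_k$, where $\zeta_k$ is the $2k$-cocycle on $\IC$ with $\zeta_k(1,\dots,1)=(-2\pi i)^kk!$.
\item[(H2)] The periodic class $\beta(C)$ of the character of a closed current $C$ depends only on the homology class of $C$.
\item[(H3)] Smoothly homotopic homomorphisms induce the same map on $\HP^*$.
\end{enumerate}

Cocycles are extended to matrices by the trace. By (H3) and the usual rotations of $2\times2$ matrices, conjugate homomorphisms induce the same map on $\HP^*$, and a sum of homomorphisms with orthogonal ranges induces the sum of the maps.

Let $T$ be summable with exponent $p$. Let $\cQ$ be the Banach algebra of grading-preserving operators $a$ on $\tilde H$ with $[F,a]\in\cL^p$. It contains the constants and all $f_1\oplus f_2$ with $f_1,f_2\in\cA$. For $n\ge p+1$ of the parity of $T$, the graded commutator with $F$ defines Connes' cycle over $\cQ$, whose character is
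\[\phi(a_0,\dots,a_n)=c_n\Tr\big(\epsilon\, a_0[F,a_1]\cdots[F,a_n]\big)=\tfrac12c_n\Tr\big(\epsilon F[F,a_0]\cdots[F,a_n]\big).\]
Here $c_{2k}=(2\pi i)^kk!$ and $c_{2k+1}=(2\pi i)^{k+1}\frac12\cdot\frac32\cdots(k+\frac12)$.\footnote{These are Connes' constants, for which increasing $n$ by $2$ corresponds to applying $S$. The odd constants printed in \cite[Section 5.1]{engel} differ from them by a power of $2$, which must be inserted for that compatibility to hold.} The \emph{Chern--Connes character} $\ch(T)\in\HP^*(\cA)$ is the pull-back of $\phi$ along $f\mapsto f\oplus0$. If $T$ is an involution, then $F=T\oplus-T$ and this is the usual cocycle of $T$.

\begin{lem}\label{lem:perturb}
If $K\in\fC$ has the parity of $T$, then $\ch(T+K)=\ch(T)$.
\end{lem}

\begin{proof}
Let $F_s$ be the involution belonging to $T+sK$. For $s$ near $s_0$ the operator $g_s=\frac12(1+F_sF_{s_0})$ is invertible, and $F_s=g_sF_{s_0}g_s^{-1}$. So $\ch(T+sK)$ is the pull-back of the cocycle of $F_{s_0}$ along the smooth family $f\mapsto g_s^{-1}(f\oplus0)g_s$. By (H3) it is locally constant in $s$.
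\end{proof}

For a closed uniform current $C$ on a manifold $X$ of bounded geometry, the cup product $C\#\phi$ is a cocycle on $\cA(X;\cQ)$. It is obtained by applying $c_n\,C\circ\Tr$ to
\begin{equation}\label{eq:word}
\epsilon\,a_0\,Da_1\cdots Da_{n+\dim C},\qquad Da=da+[F,a],
\end{equation}
where one-forms anticommute with $F$ and are collected on the left. Each term that contributes contains exactly $n$ commutators with $F$.

\begin{lem}\label{lem:twist}
Let $q\in M_l(\Cb(X))$ be an idempotent, with Chern forms $\ch_k(q)=\frac1{k!}(\frac i{2\pi})^k\tr q(dq)^{2k}$. The pull-back of $C\#\phi$ along $a\mapsto aq$ is
\[\sum_kS^k\big((\ch_k(q)\cap C)\#\phi\big).\]
\end{lem}

\begin{proof}
Let $\Omega\IC$ be the universal differential algebra on an idempotent $\mathbf e$. The assignment $\omega\otimes\mathbf e\mapsto\omega q$ extends to a morphism of differential algebras $\Omega(X)\otimes\Omega\IC\to M_l(\Omega(X))$. We have $\tr(dq)^j=0$ for $j\ge1$ and $\tr q(dq)^j=0$ for odd $j$, while $\tr q(dq)^{2k}=(-2\pi i)^kk!\ch_k(q)$. So $C\circ\tr$ pulls back to the sum over $k$ of the tensor products of the traces $\ch_k(q)\cap C$ and $\zeta_k$. Tensor with the cycle of $\phi$ and use (H1).
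\end{proof}

\begin{prop}\label{prop:idempotent}
Let $X$ be oriented and let $e\in M_l(\Cb(X;\cQ))$ be an idempotent. The pull-back of $[X]\#\phi$ along $f\mapsto fe$ has the class $\beta(C_e)\in\HP^*(\cA(X;\IC))$, where
\[C_e(\omega)=\int_{X\times Z}\omega\wedge\ch(\Ind(e)).\]
\end{prop}

\begin{proof}
\emph{Even case.} Both sides are additive and invariant under conjugation of $e$, so they are homomorphisms on $K_0(\Cb(X;\cQ))$. Identifying $\tilde H^-$ with $\tilde H^+$ by $F$, we have
\[\cQ=\{(a_+,a_-): a_+-a_-\in\cL^p\},\qquad F=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
This is a split extension of the diagonal by $\cL^p$. By split exactness of $K_0$ and Lemma~\ref{lem:morita}, the group is generated by diagonal idempotents and by the idempotents $q\cdot(e_{11},0)$ with $q\in M_l(\Cb(X))$.

Diagonal idempotents commute with $F$, so both sides vanish on them. The idempotent $q\cdot(e_{11},0)$ has index $[q]$. The restriction of $\phi$ to $\IC\cdot(e_{11},0)$ is $\zeta_{n/2}$, so Lemma~\ref{lem:twist} gives the formula for this idempotent.

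\emph{Odd case.} Let $n=2k+1$. Let $\cQ_0$ and $\phi_0$ be the algebra and the $2k$-cocycle of the involution $F_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on $\tilde H\oplus\tilde H$. Conjugating $\hat F_t$ to $F_0$ gives the homomorphism
\[j\colon\cQ\to C^\infty(Z;\cQ_0),\qquad j(a)=(a,U_t^{-1}aU_t),\]
and $\Ind(e)=\Ind(j(e))$. It suffices to show that $j^*([Z]\#\phi_0)=\phi$, for then the even case applies to $j(e)$ over $X\times Z$.

Write $a=a'+a''$, where $a'$ commutes and $a''=\frac12F[F,a]$ anticommutes with $F$. With $h=e^{-itF}$ we have $U_t^{-1}aU_t=a'+ha''$, and so
\[[F_0,j(a)]=(h-1)a''\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\partial_tj(a)=\begin{pmatrix}0&0\\0&-iFha''\end{pmatrix}.\]
The integrand of $j^*([Z]\#\phi_0)$ has $2k+1$ terms, one for each position of $\partial_t$. The part $a_0'$ does not contribute, because an operator anticommuting with $F$ has trace zero. Moving all functions of $F$ to the left, each term takes the form $(-1)^{k+1}c_{2k}\Tr(g\,a_0''\cdots a_n'')\,dt$, where
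\[g=h\cdot iFh^{-1}(h-1)^k(h^{-1}-1)^k\quad\text{or}\quad g=-iFh(h-1)^{k-1}(h^{-1}-1)^{k+1}\]
according as the position is odd or even. Both expressions equal $iF(2-2\cos t)^k$, whose integral is $2\pi i\binom{2k}kF$. On the other hand,
\[\phi(a_0,\dots,a_n)=(-1)^{k+1}2^{2k+1}c_{2k+1}\Tr(Fa_0''\cdots a_n'').\]
The claim follows from $2^{2k+1}c_{2k+1}=2\pi i(2k+1)\binom{2k}kc_{2k}$.
\end{proof}

\subsection{Local index formulas}

We come to the central step, which holds for all summable modules.

\begin{thm}\label{thm:character}
Every summable module satisfies $\ch(T)=\beta(C[T])$. In particular $\ch(T)$ depends only on $[T]$, and $\ch=\beta\circ C$ extends the character to all of $K^u_*(M)$.
\end{thm}

\begin{proof}
Fix $p$ and $n$, and choose $\varepsilon<r/8$ with $2\varepsilon\operatorname{Lip}(\iota)<\delta/4$. By Lemmas~\ref{lem:truncate} and~\ref{lem:perturb} we may assume that $F$ has propagation less than $\varepsilon/n$. We may also discard the subspace on which $C_0(M)$ acts as zero. Let $S^N=\IR^N\cup\{\infty\}$ and $\Phi=[S^N]\#\phi$.

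Choose a smooth function $\kappa\colon\IR^N\to[0,1]$ which is supported in $B_\delta$ and equals $1$ on $B_{\delta/2}$. For $z\in S^N$ and $y\in M$ put $w=z-\iota(y)$ and
\[r_s(z,y)=x_s(y,\kappa(w)w),\]
understood as $y$ when $w\notin B_\delta$. Define homomorphisms $h_s,h_s'\colon\cA\to C^\infty(S^N;M_l(\cQ))$ by letting $h_s(f)(z)$ and $h'_s(f)(z)$ be multiplication by
\[y\mapsto f(r_s(z,y))\,\tilde b(z-s\iota(y))\qquad\text{and}\qquad y\mapsto f(r_s(z,y))\,b_\infty.\]
They are continuous and depend smoothly on $s\in[0,1]$, because $\iota$ and $r_s$ are $\Cb$ and $r_s$ moves points a bounded distance. By (H3), the class of $h_s^*\Phi-h_s'^*\Phi$ does not depend on $s$. We evaluate it at both ends.

\emph{The end $s=0$.} Here $h_0$ is the orthogonal sum of $f\mapsto(f\oplus0)b(z)$ and $f\mapsto(0\oplus f)b_\infty$. The second summand and $h_0'$ do not depend on $z$, so they pull $\Phi$ back to zero. Apply Lemma~\ref{lem:twist} to the first summand. Since $f\oplus0$ does not depend on $z$, only the term $k=N/2$ survives, and $\int\ch(b)=1$. So the class is $\ch(T)$.

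\emph{The end $s=1$.} We claim that $h_1^*\Phi-h_1'^*\Phi$ equals the pull-back of $[\Sigma]\#\phi$ along $f\mapsto(f\circ x)e$, with $e$ as in \eqref{eq:e}. Proposition~\ref{prop:idempotent} identifies the class of that pull-back with $\beta(C[T])$, so the claim finishes the proof.

Fix $f_0,\dots,f_{n+N}\in\cA$. Let $\omega_z$, $\omega_z'$ and $\omega_u$ be the $N$-form parts of \eqref{eq:word} for $a_i=h_1(f_i)$, for $a_i=h_1'(f_i)$ and for $a_i=(f_i\circ x)e$, respectively. Each is a sum of words in multiplication operators and $n$ factors $F$. Its action on a vector therefore depends only on the multiplication operators within distance $\varepsilon$ of the support of that vector. For $u\in\Sigma$ put
\[K_u=\{y:(u,y)\in\cT,\ |w|\le\delta/4\}.\]
Now fix $z\in\IR^N$ and let $u$ range over the points of $\nu$ with $z(u)=z$. By Lemma~\ref{lem:tube} the sets $K_u$ cover $\{y:|z-\iota(y)|\le\delta/4\}$. For $y\in B_{2\varepsilon}(K_u)$ we have $(u,y)\in\cT$ and $|w|<\delta/2$. Hence the sets $B_{2\varepsilon}(K_u)$ are pairwise disjoint, and on $B_{2\varepsilon}(K_u)$ we have
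\[r_1(z,y)=x(u),\qquad\tilde b(z-\iota(y))=e(u)(y).\]
These identities persist as $u$ varies and $z=z(u)$, so they also hold for the derivatives. Consequently:
\begin{itemize}
\item On vectors supported in $B_\varepsilon(K_u)$ we have $\omega_z=\omega_u$. We also have $\omega_z'=0$ there, because $f_i(x(u))b_\infty$ commutes with $F$.
\item On vectors supported outside $B_\varepsilon(K_u)$ we have $\omega_u=0$, for the same reason.
\item On vectors supported outside all the sets $B_\varepsilon(K_u)$ we have $\omega_z=\omega_z'$.
\end{itemize}
Taking traces gives
\[\Tr\omega_z-\Tr\omega_z'=\sum_{z(u)=z}\Tr\omega_u.\]
The form $\omega_u$ vanishes if $K_u$ is empty, and at all other points $z$ is an orientation-preserving local diffeomorphism. Moreover $|\Tr\omega_u|\le\mathrm{const}\cdot|f_0(x)|$ is integrable. So the integral of the right side over $\IR^N$ is $\int_\Sigma\Tr\omega_u$, as claimed.
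\end{proof}

\begin{thm}[Local index theorem]\label{thm:local}
Let $P$ be a multigraded, symmetric, elliptic uniform pseudodifferential operator of positive order on $M$. Then $[P]$ has a summable representative, and every such representative has the character $\beta(\ind(P)\cap[M])$. More generally, for every $\eta\in K_u^*(M)$,
\[\ch(\eta\cap[P])=\beta\big((\ch(\eta)\wedge\ind(P))\cap[M]\big).\]
\end{thm}

\begin{proof}
The representative is given by Proposition~\ref{prop:orderzero}. The formulas follow from Theorem~\ref{thm:character} and Propositions~\ref{prop:symbol} and~\ref{prop:cap}.
\end{proof}

Applying $\alpha_*=\beta^{-1}$ gives the statement in the form of \cite[Section 5.4]{engel}. For the Dirac operator of a spin$^c$ structure, the last formula is the commutativity of the square in Engel's theorem for twisted Dirac operators. Evaluating on a closed, compactly supported form $\varphi$ gives his localized index $\int_M\varphi\wedge\ind(P)$, which is bounded by $\|\ind(P)\|_\infty\|[\varphi]\|_1$.

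\subsection{Index pairings on amenable manifolds}

Let $(M_i)_i$ be a F{\o}lner sequence, that is, a sequence of compact sets with $\vol B_R(\partial M_i)/\vol M_i\to0$ for all $R$. For a bounded function $g$ on $\Gamma$ put
\[\Av_a g(a)=\tau\Big(\frac1{\vol M_i}\sum_{a\in\Gamma\cap M_i}g(a)\Big).\]
The F{\o}lner condition implies that
\begin{equation}\label{eq:folner}
\Av_a\sum_{a'}g(a,a')=\Av_{a'}\sum_ag(a,a')
\end{equation}
for every bounded $g$ supported within bounded distance of the diagonal.

The class $\mu_u[T]\in K_0(C_u^*(\Gamma))$ of an even module is obtained as follows \cite[Section 9]{spakula}. One takes a representative of finite propagation, transports it to $\ell^2(\Gamma)\otimes H$ by an isometry of finite propagation, and forms its index. The functional $\theta$ is induced by the trace $\theta(K)=\Av_a\Tr K_{aa}$. We evaluate it only on matrices of finite propagation whose entries are uniformly approximable in the trace norm.

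\begin{cor}\label{cor:amenable}
Let $P$ be as in Theorem~\ref{thm:local}, and let $\eta\in K_u^*(M)$ have the parity of $P$. Then
\[\theta\big(\mu_u(\eta\cap[P])\big)=\tau\Big(\frac1{\vol M_i}\int_{M_i}\ch(\eta)\wedge\ind(P)\Big).\]
\end{cor}

\begin{proof}
Represent $[P]$ by a summable module $T_0$, and $\eta$ by $\Cb$ projections $q$ or by a $\Cb$ unitary $g$. Then $\eta\cap[P]$ is represented by the operators $qT_0q$, or by the even module built from $\Pi g\Pi+1-\Pi$ with $\Pi=(1+T_0)/2$. These are summable, since $[T_0,g]f=[T_0,gf]-g[T_0,f]$, and likewise for $q$. So $\eta\cap[P]=[T]$ for an even summable module $T$. By Lemma~\ref{lem:truncate} we may take $T$ of finite propagation and the representation non-degenerate.

Let $\mathcal R$ be the algebra of $\Gamma\times\Gamma$ matrices of finite propagation whose entries form a bounded subset of $\cA$. For a continuous cochain $\varphi$ on $\cA$ define a cochain on $\mathcal R$ by
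\[\varphi^\theta(f^0,\dots,f^n)=\Av_{a_0}\sum_{a_1,\dots,a_n}\varphi(f^0_{a_0a_1},f^1_{a_1a_2},\dots,f^n_{a_na_0}).\]
By \eqref{eq:folner}, the map $\varphi\mapsto\varphi^\theta$ commutes with cyclic permutations and face maps, and hence with the coboundary and with $S$. Pairing with Mishchenko's idempotent $\mathbf p=(\psi_a\psi_{a'})\in\mathcal R$ therefore gives a functional on $\HP^0(\cA)$:
\[\Lambda[\varphi]=\frac{\varphi^\theta(\mathbf p,\dots,\mathbf p)}{(-2\pi i)^kk!}\qquad(\deg\varphi=2k).\]
We apply $\Lambda$ to both sides of the last formula in Theorem~\ref{thm:local}.

Let $\mathbf p$ act on $\ell^2(\Gamma)\otimes\tilde H$ through $f\mapsto f\oplus0$. It is the range projection of the isometry $v\mapsto(\psi_av\oplus0)_a$ defined on $H$. This isometry carries $\sum\psi_aG\psi_a$, which equals $T$ modulo $\fC$, to $R=\mathbf pF\mathbf p$. Hence $\mu_u[T]=\idx(R)$. Since $\mathbf p-R^2=-\mathbf p[F,\mathbf p]^2$, the Calder\'on--Fedosov trace formula for an index gives, for large $k$,
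\[\theta(\mu_u[T])=\theta\big(\epsilon(\mathbf p-R^2)^k\big)=(-1)^k\theta\big(\epsilon\,\mathbf p[F,\mathbf p]^{2k}\big)=\Lambda(\ch(T)).\]

On the other side, $\sum\psi_a\,d\psi_a=0$ and $\sum d\psi_a\wedge d\psi_a=0$ imply $\mathbf p\,d\mathbf p\,d\mathbf p=0$. So $\Lambda\circ\beta$ vanishes on currents of positive degree. For $\gamma=\ch(\eta)\wedge\ind(P)$ we get
\[\Lambda\beta(\gamma\cap[M])=\Av_a\int_M\psi_a^2\gamma=\tau\Big(\frac1{\vol M_i}\int_{M_i}\gamma\Big),\]
where the last step uses the F{\o}lner condition once more.
\end{proof}

\section{Final remarks and open questions}

Two hypotheses in \cite{engel} played no role above. Finite summability is automatic by Proposition~\ref{prop:orderzero}. Quasilocality of the smoothing part of $P$ is not needed, because the seminorms of $\cA$ already sum the local contributions. Positivity of the order was used only in Proposition~\ref{prop:orderzero}. For other orders the same theorems hold if $[P]$ is defined by an operator of order zero whose symbol is $\sign(\sigma)$ for large $|\xi|$.

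Engel asks how to define the uniform Chern characters for simplicial complexes of bounded geometry. The index bundle needs only Lipschitz control of the Bott element, which suggests an approach.

\begin{question}
Can one replace the tube of Lemma~\ref{lem:tube} by regular neighbourhoods, and so define the character on the uniform $K$-homology of such a complex by an index bundle?
\end{question}

\begin{thebibliography}{99}
\bibitem{atiyah} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford \textbf{19} (1968), 113--140.
\bibitem{aps} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.
\bibitem{as1} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators I}, Ann. of Math. \textbf{87} (1968), 484--530.
\bibitem{as3} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968), 546--604.
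\bibitem{as4} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators IV}, Ann. of Math. \textbf{93} (1971), 119--138.
\bibitem{cgrs} A. Carey, V. Gayral, A. Rennie and F. Sukochev, \emph{Index theory for locally compact noncommutative geometries}, Mem. Amer. Math. Soc. \textbf{231} (2014).
\bibitem{connes} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985).
\bibitem{cm} A. Connes and H. Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology \textbf{29} (1990), 345--388.
\bibitem{cs} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.
\bibitem{cuntz} J. Cuntz, \emph{Bivariante $K$-Theorie f\"ur lokalkonvexe Algebren und der Chern--Connes-Charakter}, Doc. Math. \textbf{2} (1997), 139--182.
\bibitem{engel} A. Engel, \emph{Index theory of uniform pseudodifferential operators}, arXiv:1502.00494.
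\bibitem{engel2} A. Engel, \emph{Index theorems for uniformly elliptic operators}, arXiv:1806.02035.
\bibitem{exel} R. Exel, \emph{A Fredholm operator approach to Morita equivalence}, $K$-Theory \textbf{7} (1993), 285--308.
\bibitem{goodwillie} T. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.
\bibitem{hr} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.
\bibitem{hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem{kasparov} G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.
\bibitem{kordyukov} Yu.~A. Kordyukov, \emph{$L^p$-theory of elliptic differential operators on manifolds of bounded geometry}, Acta Appl. Math. \textbf{23} (1991), 223--260.
\bibitem{nistor} V. Nistor, \emph{A bivariant Chern character for $p$-summable quasihomomorphisms}, $K$-Theory \textbf{5} (1991), 193--211.
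\bibitem{roe} J. Roe, \emph{An index theorem on open manifolds I}, J. Differential Geom. \textbf{27} (1988), 87--113.
\bibitem{schweitzer} L.~B. Schweitzer, \emph{A short proof that $M_n(A)$ is local if $A$ is local and Fr\'echet}, Internat. J. Math. \textbf{3} (1992), 581--589.
\bibitem{shubin} M.~A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque \textbf{207} (1992), 35--108.
\bibitem{spakula} J. \v{S}pakula, \emph{Uniform $K$-homology theory}, J. Funct. Anal. \textbf{257} (2009), 88--121.
\bibitem{whyte} K. Whyte, \emph{Index theory with bounded geometry, the uniformly finite $\hat A$ class, and infinite connected sums}, J. Differential Geom. \textbf{59} (2001), 1--14.
\end{thebibliography}

\end{document}
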